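# On the isomorphism problem for affine varieties with a torus action of complexity one

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper asks how much of a torus action is remembered by the variety on which it acts. The presentation of Altmann and Hausen [AH] describes normal multigraded algebras by polyhedral divisors, up to graded isomorphism. Langlois [La] extended it, in complexity 1, to arbitrary fields and to Dedekind domains. We study the isomorphisms that ignore the grading.

The main results are the following.

- The algebras defined by polyhedral divisors over a Dedekind domain are classified up to ungraded isomorphism. Polynomial variables can be cancelled within this class, and membership of the class is a local property when the tail cone has full dimension. See Theorems 4.1 and 4.2.
- The isomorphism and stable isomorphism problems are solved for affine $\mathbb T$-varieties of complexity 1 outside an explicit exceptional list, see Theorem 5.2.
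- Factorial affine $\mathbb T$-varieties of complexity 1 with constant units are classified up to stable isomorphism, with no exception, see Theorem 6.2.
- In any complexity, two torus actions with the same field of invariants are conjugate locally on the affine quotient, see Theorem 3.2.

Two examples show what has to be taken into account. By Steinitz' theorem, for fractional ideals $I,J$ of a Dedekind domain $R$, the symmetric algebras of $I\oplus J$ and $R\oplus IJ$ are isomorphic. Their $\mathbb Z^2$-gradings are different in general. Next, the substitution $x\mapsto 3x+2y$, $y\mapsto x+y$ gives an isomorphism
$$\mathbb Z\left[x,y,\tfrac{x^2}{6}\right]\simeq \mathbb Z\left[x,y,\tfrac{x^2}{2},\tfrac{y^2}{3}\right].$$
The two polyhedral divisors agree at the prime 2 and are mirror images at the prime 3.

Both examples are explained by one group. Let $M,N$ be dual lattices and let $\sigma\subset N_{\mathbb Q}$ be a strongly convex polyhedral cone. Each pair $\pm e$ of opposite Demazure roots of $\sigma$ defines reflections of $N_{\mathbb Q}$ in the hyperplanes $\langle e,\cdot\rangle=a$, $a\in\mathbb Z$. They generate a group $W(\sigma)$, which we call the *affine Weyl group* of $\sigma$ (see 2.3).

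**Theorem.** *Let $R$ be a Dedekind domain with fraction field $K$. Let $\mathfrak D=\sum\Delta_z\cdot z$ and $\mathfrak D'=\sum\Delta'_z\cdot z$ be polyhedral divisors over $R$, with tail cones $\sigma$ and $\sigma'$. The $R$-algebras $R[\mathfrak D]$ and $R[\mathfrak D']$ are isomorphic if and only if there are a lattice isomorphism $F$ with $F(\sigma')=\sigma$ and a homomorphism $f:M\to K^\star$ such that*
$$F(\Delta'_z)+\operatorname{ord}_z f\ \in\ W(\sigma)\cdot\Delta_z\qquad\text{for every } z.$$

Now let $X$ be an affine $\mathbb T$-variety of complexity 1, given by a polyhedral divisor on a curve $C$. We call $X$ *exceptional* in the following three cases.

- (E1) $X$ is toric.
- (E2) $C\simeq\mathbb A^1$, and at most one coefficient has no vertex in $N$.
- (E3) $C\simeq \mathbb P^1$, and $X$ has a non-constant unit.

**Theorem.** *Let $X,X'$ be affine $\mathbb T$-varieties of complexity 1, with $X$ not exceptional. Then $X\times\mathbb A^n\simeq X'\times \mathbb A^n$ if and only if $X\simeq X'$. This happens exactly when the curves can be identified so that the polyhedral divisors are related as above, the group $W(\sigma)$ being omitted if the curve is projective.*

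Case (E1) is covered by known results, see 5.5. In case (E2) the theorem is false, because of Danielewski's phenomenon. For factorial varieties we determine exactly what happens there: the cylinder over
$$T_{11}^{l_{11}}\cdots T_{1n_1}^{l_{1n_1}}+c_1=\dots=T_{r1}^{l_{r1}}\cdots T_{rn_r}^{l_{rn_r}}+c_r$$
forgets the exponents and the constants, and remembers the numbers $n_i$. We do not settle case (E3), the rest of case (E2), or the unstable classification in case (E2).

Let us mention earlier work. In complexity 0, the variety determines the cone, by theorems of Demushkin [Dem] and Gubeladze [Gu]. Actions of complexity 1 on toric varieties are treated in [BH], and the uniqueness of $\mathbb C^\star$-actions on surfaces in [FZ]. A rigid variety has a unique maximal torus [AG]; see [Ra] for semi-rigid varieties of complexity 1. We make no assumption on the additive group actions. Cancellation for graded isolated singularities is studied in [HU]. On the negative side, Dubouloz and Finston [DF] and Gaifullin and Petrov [GP] construct many trinomial varieties with isomorphic cylinders. Finally, our cancellation statements require a torus action on both sides, and this cannot be dropped in general [OA].

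The principal tool is a relative Cox ring, which is a polynomial ring in the variables attached to the horizontal divisors. This structure is due to Cox [Co] in the toric case and to Hausen and Süß [HS] in general. We build one such ring for two gradings at once, and read off the comparison from the terms of a Jacobian determinant.

Section 2 fixes the combinatorial language. Section 3 compares gradings with the same field of invariants. Section 4 treats Dedekind domains, Section 5 treats varieties, and Section 6 treats the factorial case.

In Sections 2–4 there is no restriction on the characteristic or on the residue fields. In Sections 5 and 6, and in the statements on varieties above, the ground field $\mathbf k$ is algebraically closed of characteristic zero. A $\mathbb T$-variety is a normal variety with a faithful action of a torus.

## 2. Polyhedral divisors and the affine Weyl group of a cone

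**2.1.** Let $R$ be a Dedekind domain with fraction field $K$. The letters $y,z$ denote closed points of $\operatorname{Spec}R$, and used as subscripts on rings they denote localization. A $\sigma$-polyhedron is the Minkowski sum of $\sigma$ and a polytope of $N_{\mathbb Q}$. For such a polyhedron $\Delta$, let $R_z[\Delta]\subset K[M]$ be spanned by the elements $g\chi^m$, $g\in K^\star$, with
$$\operatorname{ord}_z g+\langle m,v\rangle\ge0\quad\text{for all } v\in\Delta .$$
This subring determines $\Delta$.

A $\sigma$-polyhedral divisor is a formal sum $\mathfrak D=\sum_z\Delta_z\cdot z$ of $\sigma$-polyhedra, almost all equal to $\sigma$. We put $R[\mathfrak D]=\bigcap_zR_z[\Delta_z]$. By [La, 4.4.4], these are exactly the normal finitely generated graded $R$-subalgebras of $K[M]$ with degree zero part $R$ and the same fraction field as $K[M]$. We have
$$R[\mathfrak D]_z=R_z[\Delta_z],\qquad K\otimes_RR[\mathfrak D]=K[\sigma^\vee\cap M].$$

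**2.2.** A $K$-isomorphism $K[M']\to K[M]$ is *monomial* if it sends each $\chi^{m'}$ into some $K^\star\chi^m$. It carries $R[\mathfrak D']$ onto the algebra of a divisor with coefficients
$$F(\Delta'_z)+\operatorname{ord}_zf .$$
Here $F:N'\to N$ is an isomorphism, $f:M\to K^\star$ is a homomorphism, and $\operatorname{ord}_zf$ is viewed in $N$. Every pair $(F,f)$ occurs. We call such a divisor *equivalent* to $\mathfrak D'$. We use the same word for polyhedral divisors on a projective curve.

**Definition 2.3.** Let $\rho_1,\dots,\rho_r\in N$. A *semisimple root* is a vector $e\in M$ such that, for some $i\ne k$,
$$\langle e,\rho_i\rangle=-1,\qquad\langle e,\rho_k\rangle=1,\qquad \langle e,\rho_l\rangle=0\ \text{ for } l\ne i,k .$$
We put $e^\vee=\rho_k-\rho_i$, and for $a\in\mathbb Z$ we set
$$s_{e,a}(v)=v-(\langle e,v\rangle+a)\,e^\vee .$$

Take for the $\rho_i$ the primitive generators of the rays of $\sigma$. The condition then says that both $e$ and $-e$ are roots in the sense of Demazure [De]. The *affine Weyl group* $W(\sigma)$ is generated by all the $s_{e,a}$. The linear part of $s_{e,a}$ exchanges $\rho_i$ with $\rho_k$ and fixes the other rays. Hence $W(\sigma)$ acts on the set of $\sigma$-polyhedra.

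We say that $\mathfrak D'$ is *Weyl equivalent* to $\mathfrak D$ if it is equivalent to a $\sigma$-polyhedral divisor whose coefficient at each $z$ lies in $W(\sigma)\cdot\Delta_z$.

**2.4.** Let $e$ be a semisimple root, $b\in K^\star$ and $h=b\chi^e$. The formula
$$n_h(\chi^m)=\chi^m h^{-\langle m,e^\vee\rangle}$$
defines a monomial involution of $K[M]$, which we call a *reflection*. With $a=\operatorname{ord}_zb$ we have
$$\langle m,v\rangle-\langle m,e^\vee\rangle(a+\langle e,v\rangle)=\langle m,s_{e,a}(v)\rangle .$$
Therefore
$$n_h(R_z[\Delta])=R_z[s_{e,a}(\Delta)].\tag{2.1}$$

## 3. Gradings with the same field of invariants

In this section the complexity is arbitrary.

**3.1.** Let $A$ be a normal Noetherian domain graded by a lattice $M$, and assume that the weights generate $M$. Let $K$ be the field of homogeneous fractions of degree 0. Inverting the non-zero homogeneous elements gives $A\subset K[M]$, and $A_0=A\cap K$.

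A prime divisor of $A$ either comes from $K[M]$ or is homogeneous. In the second case its symbolic powers are homogeneous. So the valuation of an element is the minimum of the valuations of its homogeneous components.

A prime divisor is *vertical* if its valuation is non-trivial on $K$. Such divisors are homogeneous, and **the notion depends only on $A$ and $K$**. The other homogeneous prime divisors are *horizontal*. There are finitely many of them, since each occurs in the divisor of $\chi^m$ for some $m$ in a fixed basis of $M$. We denote them by $D_1,\dots,D_r$. The valuation of $D_i$ sends $g\chi^m$ to $\langle m,\rho_i\rangle$ for some $\rho_i\in N$. Reflections are taken with respect to these vectors. For $A=R[\mathfrak D]$ they generate the rays of $\sigma$.

The aim of the section is the following result.

**Theorem 3.2.** *Let $A\subset K[M]$ and $A'\subset K[M']$ be as in 3.1. Assume that there is a ring isomorphism*
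$$A'[w'_1,\dots,w'_n]\simeq A[w_1,\dots,w_n],\qquad n\geq 0,$$
*inducing the identity on $K$. Then there are finitely many non-zero elements $\lambda_a\in A_0$ generating the unit ideal, and monomial isomorphisms $\mu_a:K[M']\to K[M]$, with the following properties.*

(i) *$\mu_a(A'[1/\lambda_a])=A[1/\lambda_a]$.*

(ii) *Each $\mu_a\mu_b^{-1}$ is a product of reflections.*

*In particular, if $A_0$ is a field or a local ring, then $A$ and $A'$ are isomorphic as graded rings, up to an isomorphism of lattices.*

When $A_0=K$, this is the theorem of Demushkin and Gubeladze for normal toric varieties. For the proof we need some preparation.

**Notation 3.3.** Suppose that one ring $A$ carries two gradings as in 3.1, by $M$ and $M'$, with the same field $K$. Let $D_1,\dots,D_r$ and $D'_1,\dots,D'_{r'}$ be their horizontal divisors. Let $L$ be the lattice with basis $\varepsilon_1,\dots,\varepsilon_r,\varepsilon'_1,\dots,\varepsilon'_{r'}$. Let $d\mapsto D(d)$ be the linear map sending this basis to the $D_i$ and $D'_j$.

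Put $Q=\operatorname{Frac}A$ and consider the $L$-graded ring $Q[L]=\bigoplus_dQ\xi^d$. The word *degree* now refers to $L$. For $f\in Q^\star$ we set
$$\operatorname{div}(f\xi^d)=\operatorname{div}f+D(d).$$
We introduce the following objects.

- $\mathcal R\subset Q[L]$ is the subring spanned by the $f\xi^d$ with effective divisor. Its degree zero part is $A$.
- $G$ is the group of the $f\xi^d$ whose divisor has only vertical components. It contains $K^\star$.
- $\Sigma$ is the subring spanned by $G$, and $S=\Sigma\cap\mathcal R$.
- $x_i=\xi^{\varepsilon_i}$ and $x'_j=\xi^{\varepsilon'_j}$.

The definitions of $\mathcal R$, $G$, $\Sigma$ and $S$ are symmetric in the two gradings.

**Lemma 3.4.**

(i) *The group $G/K^\star$ is a lattice, and $\Sigma$ is the direct sum of the lines $Kg$, for $g\in G/K^\star$. The subring $S$ is graded for this decomposition.*

(ii) *$\mathcal R$ is the polynomial ring $S[x_1,\dots,x_r]$. Likewise $\mathcal R=S[x'_1,\dots,x'_{r'}]$.*

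(iii) *The degree zero part of $\Sigma[x_1^{\pm1},\dots,x_r^{\pm1}]$ is $K[M]$. The elements $gx^c$ of degree zero, with $g\in G$ and $c\in\mathbb Z^r$, are the non-zero $M$-homogeneous elements.*

*Proof.* For $m\in M$, the element
$$y^m=\chi^m\prod_ix_i^{-\langle m,\rho_i\rangle}$$
belongs to $G$. The ring $K[M]$ is factorial. So we can multiply $x'_j$ by an element of $Q^\star$ to make its divisor a sum of $M$-homogeneous prime divisors. Multiplying further by a Laurent monomial in the $x_i$, we obtain an element $\eta_j\in G$.

The degrees of the $x_i$ and the $\eta_j$ form a basis of $L$. Thus every homogeneous element of $Q[L]$ can be written $fx^a\eta^b$. Moreover, the elements $y^m\eta^bx^c$ are linearly independent over $K$.

If $fx^a\eta^b\in G$, then $f$ is a unit of $K[M]$, and $a$ is determined by $f$. Hence $G$ consists of the elements of $K^\star y^m\eta^b$. This gives (iii), the first assertion of (i), and the algebraic independence of the $x_i$ over $\Sigma$.

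If $fx^a\eta^b\in\mathcal R$, then $f\in K[M]$. By 3.1, the element stays in $\mathcal R$ when $f$ is replaced by one of its $M$-homogeneous components. It then has the form $gx^c$ with $g\in G$, and its divisor is $\operatorname{div}g+\sum c_iD_i$. This divisor is effective if and only if $g\in S$ and $c\in\mathbb N^r$. The remaining assertions follow. ∎

**3.5.** A *matching* consists of a bijection $\pi$ from the primed indices to the unprimed ones, together with elements $c_j\in G$ of degree $\varepsilon'_j-\varepsilon_{\pi(j)}$. It defines a graded $\Sigma$-isomorphism
$$\mu:\Sigma[x'^{\pm1}]\to\Sigma[x^{\pm1}],\qquad x'_j\mapsto c_jx_{\pi(j)} .$$
By 3.4 (iii), $\mu$ restricts to a monomial isomorphism $K[M']\to K[M]$.

Suppose that the $c_j$ are units of $S[1/\lambda]$ for some non-zero $\lambda\in A_0$. Then $\mu$ is an automorphism of $\mathcal R[1/\lambda]$ by 3.4 (ii), and hence of $A[1/\lambda]$.

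We put two indices, primed or not, in the same *class* if the difference of the corresponding basis vectors of $L$ is the degree of an element of $G$.

*Proof of Theorem 3.2.* Assume first that $n=0$, and identify $A'$ with $A$.

Write each $x'_j$ as a polynomial in the $x_i$ over $S$, and put
$$s_{ji}=\frac{\partial x'_j}{\partial x_i}(0)\in S .$$
By 3.4 (ii) and the chain rule, the matrix $(s_{ji})$ is invertible over $S$. The entry $s_{ji}$ has degree $\varepsilon'_j-\varepsilon_i$, so it vanishes unless the two indices are in the same class. The matrix therefore splits into square invertible blocks, one for each class $I$.

The determinant $\delta_I$ of a block is a unit of $S$. Units of a domain graded by a lattice are homogeneous, so $\delta_I\in G$ by 3.4 (i).

Decompose every $s_{ji}$ according to 3.4 (i), and expand $\delta_I$. We get a sum of terms $\pm\prod_{j\in I}c_j$. Here $c_j\in G\cap S$ is a component of $s_{j\pi(j)}$, for some bijection $\pi$ within $I$. The terms lying on the line $K\delta_I$ add up to $\delta_I$. For each of them,
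$$\prod_{j\in I}c_j=\lambda_I\,\delta_I\qquad\text{with }\lambda_I\in K\cap S=A_0 .$$
The elements $\lambda_I$ so obtained generate the unit ideal of $A_0$, since a signed sum of them equals 1.

Let $a$ denote a choice of one such term in every class. It gives a matching, and we put $\lambda_a=\prod_I\lambda_I$. The $\lambda_a$ generate the unit ideal, and the $c_j$ are units of $S[1/\lambda_a]$. After dividing one $c_j$ in each class by $\lambda_I$, we have
$$\prod_{j\in I}c_j=\delta_I\quad\text{for every class } I. \tag{3.1}$$
The right-hand side does not depend on $a$. The isomorphisms $\mu_a$ of these matchings satisfy (i) by 3.5.

By (3.1), the automorphism $\mu_a\mu_b^{-1}$ has the form
$$x_i\mapsto b_ix_{\tau(i)},\qquad b_i\in G,\qquad \prod_{i\in I}b_i=1\ \text{ for every } I,$$
where $\tau$ is a permutation preserving the classes. We claim that it is a product of involutions of the form
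$$x_i\mapsto gx_k,\qquad x_k\mapsto g^{-1}x_i,$$
with $g\in G$ of degree $\varepsilon_i-\varepsilon_k$. Composing with such involutions reduces us to $\tau=\mathrm{id}$. What remains is a product of maps $(x_i,x_k)\mapsto(ux_i,u^{-1}x_k)$, with $u\in G$ of degree 0 and $i,k$ in one class. Each of these is a product of the involutions attached to $g$ and $ug$. This proves the claim.

Finally, an element of $G$ of degree $\varepsilon_i-\varepsilon_k$ has the form $by^e=b\chi^ex_i/x_k$, where $b\in K^\star$ and $e$ is a semisimple root. Put $h=b\chi^e$. The corresponding involution is $x_i\mapsto hx_i$, $x_k\mapsto h^{-1}x_k$. It acts on $\chi^m=y^m\prod_l x_l^{\langle m,\rho_l\rangle}$ as $n_h$ does. This proves (ii).

Now let $n$ be arbitrary. We apply the above to the ring $A[w]=A'[w']$, graded by $M\oplus\mathbb Z^n$ and by $M'\oplus\mathbb Z^n$. Its horizontal divisors for the first grading are those coming from $A$ together with the divisors $\operatorname{div}w_j$. The same holds for the second grading. Number the new divisors by the same set $J$ on both sides.

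For $j\in J$, the elements $w_j/x_j$ and $w'_j/x'_j$ have divisor zero. So all these indices lie in one class $I_0$, and
$$u_j=\frac{w_j/x_j}{w'_j/x'_j}$$
is a unit of $S$ of degree $\varepsilon'_j-\varepsilon_j$.

We modify each matching in two steps.

1. Take the indices $j\in J$ in turn. If $\pi(j)\ne j$, let $l=\pi^{-1}(j)$. Exchange the values of $\pi$ at $j$ and $l$, and replace $(c_j,c_l)$ by $(u_j,\,c_jc_l/u_j)$. At the end of this step $\pi$ is the identity on $J$.
2. Put $u=\prod_{j\in J}c_j/u_j$, an element of degree 0. Replace $c_j$ by $u_j$ for all $j\in J$. If $I_0$ has a primed index outside $J$, multiply the coefficient of one such index by $u$.

All coefficients are still units of $S[1/\lambda_a]$. Their product over each class is still independent of $a$. Moreover we now have $\mu_a(w'_j)=w_j$ for all $j\in J$.

Hence $\mu_a$ maps $K[M']$ onto $K[M]$, since these rings are spanned by the degree zero monomials that do not involve the variables indexed by $J$. As $A=A[w]\cap K[M]$, and likewise for $A'$, we get (i). The automorphisms $\mu_a\mu_b^{-1}$ fix $x_j$ for $j\in J$. So they are products of involutions in the other variables, and the corresponding roots lie in $M$. This gives (ii). ∎

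The next lemma serves for the local–global principle. A *path* on a $K$-algebra $B$ is a $K[s]$-automorphism $\gamma$ of $B[s]$ with $\gamma(0)=\mathrm{id}$.

**Lemma 3.6.** *Let $B=K[\sigma^\vee\cap M]$, with $\sigma$ of full dimension. For any other grading of $B$ with field $K$, there is a path $\gamma$ such that $\gamma(1)$ carries it to the given grading, up to an isomorphism of lattices.*

*Proof.* We use 3.3 for $B$. There are no vertical divisors, so $S=\Sigma$. The elements of $G$ of degree 0 form the group $B^\star=K^\star$. A matching gives a graded $\Sigma$-automorphism $\mu$ of $\Sigma[x]$ which carries the second grading of $B$ to the first.

The end points of graded $\Sigma$-linear paths on $\Sigma[x]$ form a normal subgroup $\mathcal N$ of the group of graded $\Sigma$-automorphisms. It contains the translations. It also contains every automorphism $\varphi$ tangent to the identity at the origin, by the usual path $s^{-1}\varphi(sx)$ (compare [BCW]). Hence $\mu$ is linear modulo $\mathcal N$.

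Multiply the $x_i$ by elements of $G$ so that the variables of each class have the same degree. The graded linear automorphisms then form a product of groups $\mathrm{GL}_d(K)$. Elementary matrices belong to $\mathcal N$. So $\mu$ is the composite of an element of $\mathcal N$ with a diagonal automorphism, and the latter preserves the first grading. ∎

## 4. Multigraded algebras over a Dedekind domain

Let $R$ be a Dedekind domain with fraction field $K$. We prove two theorems.

**Theorem 4.1.** *For polyhedral divisors $\mathfrak D,\mathfrak D'$ over $R$, the following assertions are equivalent.*

(i) *$R[\mathfrak D]\simeq R[\mathfrak D']$ as $R$-algebras.*

(ii) *$R[\mathfrak D][w_1,\dots,w_n]\simeq R[\mathfrak D'][w_1,\dots,w_n]$ as $R$-algebras, for some $n$.*

(iii) *$\mathfrak D'$ is Weyl equivalent to $\mathfrak D$.*

**Theorem 4.2.** *Let $A\supset R$ be a domain, finitely generated over $R$. Assume that for every $z$ the $R_z$-algebra $A_z$ is isomorphic to some $R_z[\Delta]$ with a tail cone of full dimension. Then $A\simeq R[\mathfrak D]$ for some polyhedral divisor $\mathfrak D$.*

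No compatibility between the local gradings is assumed in Theorem 4.2.

**Example 4.3.** If $\sigma$ has no semisimple root, then ungraded isomorphism implies graded isomorphism. At the other extreme, let $\sigma=\mathbb Q^d_{\ge0}$. Then $W(\sigma)$ is generated by the permutations of the coordinates and the integral translations of sum zero. For divisors whose coefficients are lattice translates of $\sigma$, Theorem 4.1 is Steinitz' classification. The two rings over $\mathbb Z$ in the introduction have the divisors
$$\big((\tfrac12,0)+\sigma\big)\cdot(2)+\big((\tfrac12,0)+\sigma\big)\cdot(3),\qquad \big((\tfrac12,0)+\sigma\big)\cdot(2)+\big((0,\tfrac12)+\sigma\big)\cdot(3).$$
These are Weyl equivalent but not equivalent.

Both proofs use the following approximation lemma.

**Lemma 4.4.** *Let $A\supset R$ be a finitely generated domain and let $\gamma$ be a path on $B=K\otimes_RA$. For every $z$ there is a $K$-automorphism $g$ of $B$ such that*
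$$g(A_z)=\gamma(1)(A_z),\qquad g(A_y)=A_y\ \text{ for all } y\ne z .$$

*Proof.* Fix finitely many generators of $A$. There is a finite set $E$ containing $z$ such that $\gamma$ and $\gamma^{-1}$ map these generators into $A_y[s]$ for all $y\notin E$. For such $y$, the automorphism $\gamma(c)$ preserves $A_y$ for every $c\in R$.

Let $y\in E$ and $c_0\in R$. The automorphism $\gamma(c_0)^{-1}\gamma(s)$ and its inverse move each generator by an element of $(s-c_0)B[s]$. Since $B=K\cdot A_y$, it follows that $\gamma(c)(A_y)=\gamma(c_0)(A_y)$ whenever $c$ is close enough to $c_0$ at $y$.

By the Chinese remainder theorem, choose $c\in R$ close to 1 at $z$ and close to 0 at the other points of $E$. Then $g=\gamma(c)$ has the required properties. ∎

*Proof of Theorem 4.1.* Clearly (i) implies (ii).

Assume (ii) and apply Theorem 3.2. Fix an index $b$. By 2.2 we have $\mu_b(R[\mathfrak D'])=R[\mathfrak D'']$, where $\mathfrak D''=\sum\Delta''_z\cdot z$ is equivalent to $\mathfrak D'$. Its tail cone is $\sigma$, by 3.2 (i). Given $z$, choose $a$ such that $\lambda_a$ is a unit of $R_z$. Then
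$$\mu_a\mu_b^{-1}\big(R_z[\Delta''_z]\big)=R_z[\Delta_z].$$
By 3.2 (ii) and (2.1), $\Delta''_z\in W(\sigma)\cdot\Delta_z$. This proves (iii).

Assume (iii). Only finitely many coefficients have to be moved. So we may suppose that $\mathfrak D'$ is obtained from $\mathfrak D$ by applying one reflection $s_{e,a}$ at one point $z$. Let $i,k$ be as in 2.3. Choose $b\in K^\star$ with $\operatorname{ord}_zb=a$, and put $h=b\chi^e$.

The roots $e$ and $-e$ define additive group actions on $K[\sigma^\vee\cap M]$ (see [La, 5.4.2]):
$$u_+(s):\chi^m\mapsto\chi^m(1+sh)^{\langle m,\rho_i\rangle},\qquad u_-(s):\chi^m\mapsto\chi^m(1-sh^{-1})^{\langle m,\rho_k\rangle}.$$
Consider the path $\gamma=u_+u_-u_+$. Using $u_+(1)(h)=h/(1+h)$ and $u_-(1)(h)=h-1$, we find
$$\gamma(1)(\chi^m)=(-1)^{\langle m,\rho_k\rangle}\,n_h(\chi^m).$$
By (2.1), $\gamma(1)$ maps $R_z[\Delta_z]$ onto $R_z[\Delta'_z]$. The automorphism given by Lemma 4.4 therefore maps $R[\mathfrak D]$ onto $R[\mathfrak D']$. ∎

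*Proof of Theorem 4.2.* Each $z$ provides a grading of $B=K\otimes_RA$, with field $K$, for which $A_z$ is a graded subring. Fix one of these gradings. The homogeneous components of a finite set of generators of $A$ lie in $A_y$ for almost all $y$. So $A_y$ is graded for almost all $y$.

Suppose that $A_z$ is not graded. By Lemma 3.6 there is a path $\gamma$ such that $\gamma(1)(A_z)$ is graded. Replace $A$ by $g(A)$, with $g$ as in Lemma 4.4. This makes the localization at $z$ graded and changes no other localization.

After finitely many steps, $A=\bigcap_yA_y$ is graded. It is normal and its degree zero part is $R$. We conclude by 2.1. ∎

## 5. Affine $\mathbb T$-varieties of complexity one

**5.1.** An affine $\mathbb T$-variety of complexity 1 has the form $X=\operatorname{Spec}A[C,\mathfrak D]$, where $\mathfrak D$ is a proper polyhedral divisor on a smooth curve $C$. The graded subring $A=A[C,\mathfrak D]$ of $K[M]$, with $K=\mathbf k(C)$, determines $C$ and $\mathfrak D$ ([AH], [La, 3.3.7]). We use the following standard facts.

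(a) If $C$ is affine, then $A=\mathbf k[C][\mathfrak D]$. The components of the fibre of $X\to C$ over $z$ correspond to the vertices $v$ of $\Delta_z$. The multiplicity of such a component is the least $l\ge1$ with $lv\in N$ [HS].

(b) If $C$ is affine, then $X$ is toroidal [KKMS]. In particular, the completed local ring of $X\times\mathbb A^n$ at any closed point carries a faithful action of a torus of dimension $\dim X+n$.

(c) If $C$ is projective, then $A_0=\mathbf k$. If moreover $m\neq 0$ and $\pm m\in\sigma^\vee$, then a multiple of $\mathfrak D(m)$ is principal, and this yields a non-constant unit. So if $A^\star=\mathbf k^\star$, some one-parameter subgroup of $\mathbb T$ grades $A$ *positively*, that is, by $\mathbb N$ with degree zero part $\mathbf k$.

Exceptional varieties were defined in the introduction.

**Theorem 5.2.** *Let $X$ and $X'$ be the affine $\mathbb T$-varieties defined by $(C,\mathfrak D)$ and $(C',\mathfrak D')$. Assume that $X$ is not exceptional. The following assertions are equivalent.*

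(i) *$X\simeq X'$.*

(ii) *$X\times\mathbb A^n\simeq X'\times\mathbb A^n$ for some $n$.*

(iii) *There is an isomorphism $C\simeq C'$ under which $\mathfrak D'$ is Weyl equivalent to $\mathfrak D$ if $C$ is affine, and equivalent to $\mathfrak D$ if $C$ is projective.*

Note that nothing is assumed about $X'$ beyond its complexity. For the proof we suppose (ii) and write
$$E=A[w]=A'[w'],\qquad Y=\operatorname{Spec}E .$$
Two tori $T$ and $T'$ of dimension $\dim Y-1$ act on $Y$, with fields of invariants $K$ and $K'$. The field $\operatorname{Frac}E$ is purely transcendental over each of these two fields.

**Lemma 5.3.** *If $C\not\simeq\mathbb P^1$, then $K=K'$.*

*Proof.* Both fields have transcendence degree 1 and are algebraically closed in $\operatorname{Frac}E$. So it suffices to show that $K\subset K'$.

If $C$ has positive genus, the rational map $Y\dashrightarrow C$ is constant on the general $T'$-orbits, and we are done. Otherwise $C$ is an open subset of $\operatorname{Spec}\mathbf k[t]$. We must show that $t$ is $T'$-invariant.

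*At least two points are removed.* We may assume that $t$ and $t-1$ are units. Both are then homogeneous for $T'$, so $t$ has weight 0.

*Exactly one point is removed.* We may assume that $t$ is a unit, hence homogeneous for $T'$. Suppose that its weight is not 0. Then $T'$ permutes the fibres of $t$ transitively, so all of them are reduced and irreducible. By 5.1 (a), every $\Delta_z$ is a lattice translate of $\sigma$. As $\operatorname{Pic}C=0$, the divisor $\mathfrak D$ is equivalent to the trivial one. Then $X$ is toric, which is excluded.

*No point is removed.* Since (E2) is excluded, we may assume that all components of $\operatorname{div}t$ and $\operatorname{div}(t-1)$ have multiplicity at least 2. Suppose that $t$ is not $T'$-invariant. Choose a one-parameter subgroup of $T'$ for whose grading the top degree $d$ of $t$ is positive. Let $\partial$ be the Euler derivation of this grading.

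A derivation of $E$ lowers the order along a prime divisor by at most 1. So, by normality,
$$h=\frac{(\partial t)^2}{t(t-1)}\in E .$$
The top component of $h$ is the constant $d^2$. Let $e$ be the lowest non-zero degree occurring in $t$. The lowest degree of $(\partial t)^2$ is $2e$. The lowest degree of $t(t-1)$ is $2e$ if $e<0$, and it is $0$ or $e$ if $e>0$. Hence $h$ has no component of negative degree, and $h=d^2$.

Thus $t(t-1)$ is a square in $\operatorname{Frac}E$. This is impossible, because $\mathbf k(t)$ is algebraically closed in that field. ∎

When $C=\mathbb P^1$, automorphisms can move the field $K$. We then use a classical argument on formal automorphisms (compare [HM]). An action of a torus on a complete local ring is always assumed to be algebraic on the quotients by the powers of the maximal ideal.

**Lemma 5.4.** *Assume that a one-parameter subgroup of $T$ grades $E$ positively. Let $p\in Y$ be its fixed point, and let $\widehat{\mathcal O}$ be the completed local ring at $p$. Let $H$ be a torus acting faithfully on $\widehat{\mathcal O}$. Then there is a torus $\widetilde T\supset T$ acting faithfully on $Y$, and an automorphism of $\widehat{\mathcal O}$ that conjugates $H$ into $\widetilde T$.*

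*Proof.* Let $\mathfrak m$ be the maximal ideal. For $i\ge2$, the images of the groups $\operatorname{Aut}(\widehat{\mathcal O}/\mathfrak m^j)$ in $\operatorname{Aut}(\widehat{\mathcal O}/\mathfrak m^i)$ form a decreasing sequence of closed subgroups. It stabilizes at some group $G_i$. The maps $G_{i+1}\to G_i$ are surjective with unipotent kernel, and $\operatorname{Aut}\widehat{\mathcal O}=\varprojlim G_i$. Both $T$ and $H$ embed in every $G_i$.

Choose a maximal torus $T_2\supset T$ of $G_2$, and $g_2\in G_2$ with $g_2Hg_2^{-1}\subset T_2$. Suppose that $T_i$ and $g_i$ have been chosen. The inverse image of $T_i$ in $G_{i+1}$ is connected and solvable. It has a maximal torus $T_{i+1}\supset T$, which maps isomorphically onto $T_i$. Its maximal tori are conjugate under the kernel of $G_{i+1}\to G_i$. So $g_i$ has a lift $g_{i+1}$ that conjugates $H$ into $T_{i+1}$.

In the limit we obtain $\widetilde T$ and the required automorphism. Since $\widetilde T$ commutes with $T$, it preserves the weight spaces of the given one-parameter subgroup in $\widehat{\mathcal O}$. These are the finite-dimensional graded pieces of $E$. Hence $\widetilde T$ acts on $Y$. ∎

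*Proof of Theorem 5.2.* Assertion (iii) implies (i), by Theorem 4.1 if $C$ is affine and by 2.2 if $C$ is projective. It remains to deduce (iii) from (ii).

Suppose that $C\not\simeq\mathbb P^1$. By Lemma 5.3 we have $K=K'$, and so $A_0=K\cap E=A'_0$. This identifies $C'$ with $C$. We conclude by Theorem 4.1 if $C$ is affine, and by the last assertion of Theorem 3.2 if $C$ is projective.

Suppose that $C=\mathbb P^1$. Then $X$ is not toric and its units are constant. By 5.1 (c), Lemma 5.4 applies. In that lemma we must have $\widetilde T=T$. Indeed, otherwise $Y$ is toric under $\widetilde T$. The subvariety $X\times\{0\}$ is the fixed locus of a subtorus of $T$, so it is stable under $\widetilde T$. Being irreducible, it is an orbit closure, and $X$ would be toric.

So no torus of dimension $\dim Y$ acts faithfully on $\widehat{\mathcal O}$. By 5.1 (b), the curve $C'$ is projective. By 5.1 (c), a one-parameter subgroup of $T'$ grades $E$ positively. Let $p'$ be its fixed point.

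The orbits of the group generated by $T$ and $T'$ are locally closed [AFKKZ, Proposition 1.3]. So an orbit of minimal dimension is closed. Every non-empty closed $T$-stable subset contains $p$, and every non-empty closed $T'$-stable subset contains $p'$. Hence $p$ and $p'$ lie in the same orbit. After conjugating $T'$ in $\operatorname{Aut}Y$, we may assume that $p=p'$.

Lemma 5.4 with $H=T'$ now gives an automorphism of $\widehat{\mathcal O}$ that conjugates $T'$ onto $T$. For each of the two tori, $E$ is the sum of the weight spaces in $\widehat{\mathcal O}$. So we obtain an isomorphism $A'[w']\simeq A[w]$ that respects the gradings, up to an isomorphism of lattices. It identifies $K'$ with $K$. We conclude by Theorem 3.2, since $A_0=\mathbf k$. ∎

**Remark 5.5.** Suppose that $X$ is toric and that (ii) holds. By [BH], a faithful torus action of complexity 1 on an affine toric variety extends to a toric structure. Apply this to $T'$. As in the proof above, $X'$ is then an orbit closure, so it is toric. Theorem 3.2 with $K=\mathbf k$ gives $X\simeq X'$.

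**Remark 5.6.** The first step of Lemma 5.3 works in any complexity. Let $X,X'$ be affine $\mathbb T$-varieties of the same complexity, with $X\times\mathbb A^n\simeq X'\times\mathbb A^n$. If $\mathbf k(X)^{\mathbb T}$ is the function field of a variety that is not uniruled, then $K=K'$. If moreover $\mathbf k[X]^{\mathbb T}=\mathbf k$, Theorem 3.2 shows that $X$ and $X'$ are equivariantly isomorphic, up to an automorphism of the torus.

## 6. The factorial case

In this section $X=\operatorname{Spec}A$ is a factorial affine $\mathbb T$-variety of complexity 1 with $A^\star=\mathbf k^\star$. Case (E3) cannot occur. In case (E1), $X$ is an affine space.

**6.1.** Suppose that $C$ is affine. We recall why $A$ is then a trinomial algebra (see [HW]).

Every homogeneous prime divisor has a homogeneous equation, unique up to a scalar. So $M$ is the group of invariant divisors modulo the divisors of elements of $K^\star$. In particular $\operatorname{Pic}C$ embeds in $M$, and $C$ is rational. As the units are constant, $C=\operatorname{Spec}\mathbf k[t]$.

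Let $c_1,\dots,c_r$ be the scalars $c$ for which $t-c$ is not prime in $A$. Write the prime factorizations as
$$t-c_i=T_i^{l_i}=T_{i1}^{l_{i1}}\cdots T_{in_i}^{l_{in_i}}.$$
Let $S_1,\dots,S_p$ be equations of the horizontal divisors. Then
$$M=\mathbb Z^p\oplus\bigoplus_i\mathbb Z^{n_i}/\mathbb Zl_i .$$
Since $M$ is torsion free, each vector $l_i$ is primitive and $n_i\ge2$. Moreover
$$A=\mathbf k[t,T_{ij},S_1,\dots,S_p]\big/\big(T_i^{l_i}-t+c_i,\ 1\le i\le r\big).\tag{6.1}$$
Indeed, the right-hand side maps onto $A$. It is flat over $\mathbf k[t]$ with integral generic fibre, so it is a domain, and it has the same dimension as $A$.

If $r\le1$, then $X$ is an affine space. If $r\ge2$, we call the unordered list $(n_1,\dots,n_r)$ the *type* of $X$. By 5.1 (a), condition (E2) says that all the vectors $l_i$, except possibly one, have an entry equal to 1.

**Theorem 6.2.** *Let $X,X'$ be factorial affine $\mathbb T$-varieties of complexity 1, of the same dimension and with constant units. The following assertions are equivalent.*

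(i) *$X\times\mathbb A^1\simeq X'\times\mathbb A^1$.*

(ii) *$X\times\mathbb A^n\simeq X'\times\mathbb A^n$ for some $n$.*

(iii) *One of the following holds:*

- *both varieties are affine spaces;*
- *neither is exceptional, and they satisfy 5.2 (iii);*
- *both satisfy (E2) with $r\ge2$, and they have the same type.*

**Example 6.3.** The cylinder over $x^2y^3-zw^5=1$ is isomorphic to $\mathrm{SL}_2\times\mathbb A^1$. On the other hand, $x^2y^3-z^2w^5=1$ is not exceptional. So it is determined by its cylinder among $\mathbb T$-varieties of complexity 1. The factor $\mathbb A^1$ in (i) cannot be removed, since $x^2y-zw=1$ is not isomorphic to $\mathrm{SL}_2$ [DF].

We first show that the type is an invariant.

**Lemma 6.4.** *Let $X$ be given by (6.1), with $r\ge2$. Then $X\times\mathbb A^n$ determines the type of $X$, and it is not an affine space.*

*Proof.* We may assume that $\mathbf k=\mathbb C$ and use the Hodge–Deligne polynomial. Let $q$ be its value on $\mathbb A^1$, and put $\nu=\sum(n_i-1)$.

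Over $t\ne c_1,\dots,c_r$, the variety $X$ is the product of the base with $\mathbb G_m^\nu\times\mathbb A^p$. The fibre over $c_i$ is the product of $\{T_i^{l_i}=0\}$ with $\mathbb G_m^{\nu-n_i+1}\times\mathbb A^p$. So the polynomial of $X$ is
$$q^p\Big[(q-r)(q-1)^\nu+\sum_i\big(q^{n_i}-(q-1)^{n_i}\big)(q-1)^{\nu-n_i+1}\Big].$$
Its quotient by $q^{\dim X}$ does not change when $X$ is multiplied by $\mathbb A^n$. With $\zeta=q/(q-1)$, this quotient is
$$\zeta^{-\nu}\Big(1-r+\sum_i\zeta^{n_i-1}\Big).$$
The lowest term of this Laurent polynomial is $(1-r)\zeta^{-\nu}$. So it differs from 1, and it determines $\nu$, $r$ and the $n_i$. ∎

The next lemma combines an idea of Asanuma [As] with the Euclidean algorithm.

**Lemma 6.5.** *Assume that $r\geq 2$ and that each of $l_2,\dots,l_r$ has an entry 1. Then $X\times\mathbb A^1$ is unchanged, up to isomorphism, when $l_1$ is replaced by $(1,\dots,1)$.*

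*Proof.* For $i\ge2$ write $T_i^{l_i}=z_iy_i$, where $y_i$ is a variable of exponent 1, and put $\gamma_i=c_i-c_1$. Let $Z$ be the list consisting of the variables in $z_2,\dots,z_r$ and of $S_1,\dots,S_p$. Let $T_1$ stand for the list $(T_{1j})_j$. Then $A$ is generated over the polynomial ring $\mathbf k[T_1,Z]$ by the fractions
$$y_i=(T_1^{l_1}-\gamma_i)/z_i .$$

Let $w$ be a new variable and consider the ideals $I_i=(T_1^{l_1}-\gamma_i,\ w)$ of $\mathbf k[T_1,w]$. The $z_i$ are pairwise comaximal in $A$. Therefore
$$\mathbf k[T_1,w,Z]\Big[\frac{I_2}{z_2},\dots,\frac{I_r}{z_r}\Big]=A\Big[\frac w{z_2},\dots,\frac w{z_r}\Big]=A\Big[\frac{w}{z_2\cdots z_r}\Big].$$
The last ring is the coordinate ring of $X\times\mathbb A^1$. The ideals $I_i$ are radical. Hence this cylinder depends only on the family of subvarieties $V(I_i)$, up to a simultaneous automorphism of $\operatorname{Spec}\mathbf k[T_1,w]$.

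Suppose that $l_1$ has two different entries. Write $T_1^{l_1}=x^ay^bP$, with $a>b$ and $P$ a monomial in the other variables. Put $\theta=x^{a-b}w^bP$. The automorphism $(x,y,w)\mapsto(x,y,w+xy)$ maps $V(I_i)$ onto
$$\{\theta=\gamma_i,\ w=xy\}.$$

The $\gamma_i$ are distinct and non-zero. So there is a polynomial $h$ with $h(\gamma_i)=1/\gamma_i$ for all $i$. On each of the above sets, $1/x$ agrees with
$$\varphi=x^{a-b-1}w^bP\,h(\theta),$$
and $\varphi$ does not involve $y$. The automorphism $(x,y,w)\mapsto(x,y-w\varphi,w)$ maps these sets onto $\{\theta=\gamma_i,\ y=0\}$.

After exchanging $y$ and $w$, we have replaced the exponents $(a,b)$ by $(a-b,b)$. Since $l_1$ is primitive, repeating this step leads to $(1,\dots,1)$. ∎

*Proof of Theorem 6.2.* Clearly (i) implies (ii).

Assume (ii). If one of the two varieties is not exceptional, then Theorem 5.2 applies. The other variety is not exceptional either, because Weyl equivalence preserves the property of having a vertex in $N$. If both are exceptional, (iii) follows from Lemma 6.4.

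Assume (iii). Only the last case needs an argument. By Lemma 6.5 we may suppose that all exponent vectors, for both $X$ and $X'$, have an entry 1. Write $T_i^{l_i}=z_iy_i$ for all $i$.

Let $U\subset\mathbb A^{\nu+p}$ be the open subset, in the space of the variables $T_{ij}$ other than the $y_i$ and of the $S_j$, where at most one of $z_1,\dots,z_r$ vanishes. It depends only on the type and the dimension. The projection $X\to U$ is invariant under the additive group action given by
$$\partial t=z_1\cdots z_r,\qquad\partial y_i=\prod_{j\ne i}z_j .$$
Over the open subset where $z_j\ne0$ for all $j\ne i$, the variety $X$ is the trivial line bundle with coordinate $y_i$, and $\partial y_i$ is invertible. So $X\to U$ is a $\mathbb G_a$-torsor. The same holds for $X'\to U$.

We finish with Danielewski's argument [Da]. The fibre product $X\times_UX'$ is a $\mathbb G_a$-torsor over each of the affine varieties $X$ and $X'$. Such torsors are trivial, so
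$$X\times\mathbb A^1\simeq X\times_UX'\simeq X'\times\mathbb A^1 .\qquad ∎$$
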